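# SPHERICAL MAXIMAL OPERATORS BEYOND RADIAL FUNCTIONS

Claude

*Autonomous unpublished manuscript*

## 1. Introduction

Let $d\ge2$ and let $\sigma$ be normalized surface measure on $S^{d-1}$. Given a set of radii $E\subset(0,\infty)$, put

$$A_tf(x)=\int f(x-ty)\,d\sigma(y),\qquad \mathcal M_Ef(x)=\sup_{t\in E}|A_tf(x)|.$$

We take $E$ to be countable, which is no restriction when $f$ is continuous. Write $E^k=E\cap[2^k,2^{k+1})$, and let $N(E^k,\delta)$ be the least number of intervals of length $\delta$ that cover $E^k$. Throughout,

$$p_d=d/(d-1),\qquad \beta=(d-1)(p-1).$$

By theorems of Stein [12] and Bourgain [1], $\mathcal M_E$ is always bounded on $L^p$ for $p>p_d$. Seeger, Wainger and Wright [10] proved that if $N(E^k,2^{k-j})\le C2^{j\beta}$ for all $k$ and all $j\ge0$, then $\mathcal M_E$ is bounded on $L^s$ for every $s>p$. In [11] they settled the endpoint problem for *radial* functions. For $1\le p<p_d$ and $p\le q\le\infty$, the operator maps $L^p_{\rm rad}$ to the Lorentz space $L^{pq}$ exactly when

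$$\sup_{m\in\mathbb Z}\big\|\{2^{-n\beta}N(E^{m+n},2^m)\}_{n\ge0}\big\|_{\ell^{q/p}}<\infty. \tag{1.1}$$

For $p=p_d$ and $d\ge3$ they also found the exact condition for each $q\ge p$. When $q=\infty$ it reads

$$\sup_kN(E^k,2^{k-j})\le C\,2^jj^{-1/(d-1)},\qquad j\ge1. \tag{1.2}$$

The symmetry assumption cannot simply be deleted. Lai and Liu [6] recently showed that for $E=2^{\mathbb Z}$ the operator is not of weak type $(1,1)$, and that the means $A_{2^{-k}}f$ of a nonnegative $f\in L^1$ can be unbounded on a set of positive measure. Positive results for this set in spaces smaller than $L^1$ are in [2], [9] and [3]. For $p>1$, Seeger, Tao and Wright [8] obtained endpoint bounds for general functions under a regularity hypothesis on $E$. See [7, §3] for a survey.

Our main result is that all the characterizations of [11] remain valid, for every $E$, on much larger classes of functions. Let $G$ be a closed subgroup of $O(d)$, with normalized Haar measure $dg$, and define

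$$[f]_s(x)=\Big(\int_G|f(gx)|^s\,dg\Big)^{1/s},$$

with the essential supremum if $s=\infty$.

**Theorem 1.1.** *Suppose that $G$ has no finite orbit in $S^{d-1}$. Let $1\le p\le p_d$, $p<2$, $p\le q\le\infty$ and $p<s\le\infty$. For any $E$ the following are equivalent.*

*(i) $\mathcal M_E$ maps $L^p_{\rm rad}$ boundedly into $L^{pq}$.*

*(ii) $\|\mathcal M_Ef\|_{L^{pq}}\le C\|[f]_s\|_p$ for all $f$.*

*(iii) $\|[\mathcal M_Ef]_s\|_{L^{pq}}\le C\|[f]_s\|_p$ for all $f$.*

*In particular, for $p<p_d$ each of them is equivalent to (1.1).*

The theorems of [11] correspond to $G=O(d)$ and $s=\infty$. For pointwise convergence some finite orbits can be allowed.

**Corollary 1.2.** *Let $G$ be infinite, $1\le p<p_d$ and $s>p$. Suppose that $t_j\to0$ and that $E=\{t_j\}$ satisfies (1.1) with $q=\infty$. Then $A_{t_j}f\to f$ almost everywhere whenever $[f]_s\in L^p$.*

*Consequently, for a closed subgroup $G$ of $O(d)$, the means $A_{2^{-k}}f$ converge almost everywhere for every $G$-invariant $f\in L^1$ if and only if $G$ is infinite.*

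We next turn to arbitrary $L^p$ functions. The first statement needs no regularity of $E$.

**Theorem 1.3.** *Let $1<p\le p_d$ and $p<2$. Then $\mathcal M_E$ is of weak type $(p,p)$ provided that*

$$\sum_{j\ge1}\Big[2^{-j\beta}\sup_kN(E^k,2^{k-j})\Big]^{1/(p-1)}<\infty. \tag{1.3}$$

For the second, recall the regularity hypothesis $(\widetilde{\mathcal R}_{p_d})$ of [8]. It requires that each $E^k$ be covered by finite sets $J\subset[2^k,2^{k+1}]$, grouped in families $\mathcal J^k_\mu$, $\mu\ge1$, with the following properties, uniformly in $k$.

(a) Consecutive points of any $J\in\mathcal J^k_\mu$ have distance $\approx2^{k-\mu}$.

(b) Let $D^k$ consist of the smallest and largest points of the sets $J\in\bigcup_\mu\mathcal J^k_\mu$. There are $\omega_j>0$ with $\sum_j\omega_j^{-d}\le1$ and $\sup_l\sum_{j\ge0}\omega_j^{p_d}2^{-j}N(D^{l+j},2^l)<\infty$.

(c) $\sum_{\mu\ge n}2^{-\mu}\sum_{J\in\mathcal J^k_\mu}\#J\le C2^{-n}N(E^k,2^{k-n})$ for $n\ge1$.

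**Theorem 1.4.** *Let $d\ge3$ and let $E$ satisfy $(\widetilde{\mathcal R}_{p_d})$. Then $\mathcal M_E$ is of weak type $(p_d,p_d)$ if and only if (1.2) holds.*

*Remarks.* (i) With $G=O(d)$, Theorem 1.1 replaces $L^p_{\rm rad}$ by the mixed norm space $L^p(r^{d-1}dr;L^s(S^{d-1}))$, for any $s>p$. No symmetry of $f$ is needed.

(ii) The theorem also applies to all $G$-invariant functions in $L^p$. Examples are the functions of $(|x'|,|x''|)$ on $\mathbb R^a\times\mathbb R^b$, $a,b\ge2$, and the functions on $\mathbb C^n$ with $f(e^{i\tau}z)=f(z)$. Thus in even dimensions one circle of symmetries is enough.

(iii) By [6], the implication from (i) to (ii) is false for $s=p=1$. It is also false for $p=1$ and any $s$ if $G$ is finite. The case $s=p>1$ of (ii) is the endpoint problem for general functions posed in [11] and [7], and we do not prove it here.

(iv) For $E\subset[1,2]$, Theorem 1.3 is contained in [10]. For general $E$ and $p<p_d$ it applies when $N(E^k,2^{k-j})\lesssim2^{j\beta}j^{-a}$ with $a>p-1$; the strong type criterion [8, Proposition 1.2] gives $a>p$. For $p=p_d$ it applies when (1.2) holds with an extra factor $(\log(1+j))^{-a}$, $a>1/(d-1)$. Theorem IV of [8] needs this factor with $a=1$, together with $(\widetilde{\mathcal R}_{p_d})$.

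(v) Whether that factor can be omitted was asked in [8], and Theorem 1.4 answers the question. In particular it decides, for $d\ge3$, the example left open there,

$$E=\{2^k(1+\log^{-b}(2+n)):k\in\mathbb Z,\ n\ge1\},\qquad b=1/(d-1).$$

Group the points of $E^0$ by the dyadic size $2^{-\mu}$ of their gaps. This gives one set $J$ for each $\mu$, with $O(2^\mu\mu^{-b-1})$ points, within $O(\mu^{-b})$ of $1$. Here $N(E^0,2^{-j})\approx2^jj^{-b}$ and $N(D^0,2^{-j})\lesssim2^{j/(1+b)}$. Hence (a)–(c) and (1.2) hold, and $\mathcal M_E$ is of weak type $(p_d,p_d)$.

In §2 we make some reductions and prove a Bernstein inequality in which the orbits save one dimension. Radii that are large compared with the distance from the origin are treated in §3, and the remaining ones in §4. For $p=1$ both sections use an estimate proved in §5. Theor. 1.3 and 1.4 are proved in §6.

Several ideas are borrowed. The gain from orbits of positive dimension is familiar for Sobolev embeddings [5]. The arguments in §4 and §5 follow the $L^2$ method of Fefferman [4] and Christ [2]. Section 6 rests on the atomic decomposition of [8].

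We write $a\lesssim b$ for $a\le Cb$, and $a\approx b$ if also $b\lesssim a$. Constants may depend on $d$, $G$, the exponents and the constants in the hypotheses. "Invariant" means $G$-invariant.

## 2. Preliminaries

We measure Lorentz norms by

$$\|F\|_{L^{pq}}^p\approx\big\|\{2^{ip}|\{|F|>2^i\}|\}_{i\in\mathbb Z}\big\|_{\ell^{q/p}}. \tag{2.1}$$

The function $[f]_s$ is invariant. If $K$ is a finite radial measure, Fubini's theorem and Minkowski's inequality give

$$\|[f]_s\|_s=\|f\|_s,\qquad [K*f]_s\le|K|*[f]_s. \tag{2.2}$$

**Reductions.** In Theorem 1.1, (ii) implies (i) because $[f]_s=|f|$ for radial $f$. Next, (iii) implies (ii). For $s=\infty$ this holds because $|F|\le[F]_\infty$ a.e. For $s<\infty$ it follows from (2.1) and Chebyshev's inequality on $G$, which gives

$$\alpha^p|\{|F|>\alpha\}|\le\alpha^p\int\min(1,\alpha^{-s}[F]_s^s)\lesssim\sum_{i\ge0}2^{-i(s-p)}(2^{-i}\alpha)^p|\{[F]_s>2^{-i}\alpha\}|.$$

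It remains to derive (iii) from (i), and it suffices to do so for $s$ near $p$. Indeed, assume (iii) for some $s_0<s$, let $f\ge0$, and put $\phi=[f]_s$. Then $\|\mathcal M_E\phi\|_{L^{pq}}\lesssim\|\phi\|_p$. If $s=\infty$ we have $[\mathcal M_Ef]_\infty\le\mathcal M_E\phi$ a.e. Otherwise put $\theta=s_0/s$ and $f_1=\phi(f/\phi)^{1/\theta}$. Then $[f_1]_{s_0}=\phi$ and $f=f_1^\theta\phi^{1-\theta}$. By Hölder's inequality,

$$[\mathcal M_Ef]_s\le[\mathcal M_Ef_1]_{s_0}^\theta(\mathcal M_E\phi)^{1-\theta}\le[\mathcal M_Ef_1]_{s_0}+\mathcal M_E\phi .$$

Until §6 we therefore assume (i) and $p<s<2$. If $p=1$ we also assume $s'>2d+2$. We have

$$N(E^k,2^{k-j})\lesssim2^{j\beta},\qquad j\ge0, \tag{2.3}$$

by (1.1) if $p<p_d$, and trivially if $p=p_d$. So $\mathcal M_E$ is bounded on $L^s$, by [10].

For $p=1$, (2.3) says that $\#E^k\lesssim1$. If $p=1$ and $q<\infty$, then (1.1) forces $E$ to be finite, and (iii) follows from (2.2). Thus for $p=1$ only $q=\infty$ needs proof.

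Let $\mathfrak g$ be the Lie algebra of $G$, and put $V=\{y:Xy=0\text{ for all }X\in\mathfrak g\}$. This subspace is invariant and its points have finite orbits. Fix a closed invariant cone $\mathcal C$ with $\mathcal C\cap V=\{0\}$. We prove (iii) for $f$ supported in $\mathcal C$, with constants depending on $\mathcal C$. In Theorem 1.1 we have $V=\{0\}$ and may take $\mathcal C=\mathbb R^d$.

**Lemma 2.1.** *There is $c\in(0,1]$ such that for each $y\in\mathcal C$ some $X\in\mathfrak g$ satisfies $\|X\|\le1$ and $|Xy|\ge c|y|$. Moreover, if $w\ge0$ is invariant, $0<\delta\le R$, $y\in\mathcal C$ and $|y|\ge R/8$, then*

$$\int_{B(y,\delta)}w\lesssim\frac\delta R\int_{B(y,2R)}w .$$

**Proof.** The first assertion follows from the compactness of $\mathcal C\cap S^{d-1}$. For this $X$ and $|\tau-\tau'|\le c$, Taylor's formula gives

$$\tfrac c2|\tau-\tau'||y|\le|e^{\tau X}y-e^{\tau'X}y|\le|\tau-\tau'||y|.$$

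Let $\tau$ run through the multiples of $4\delta/(c|y|)$ in $[0,cR/(8|y|)]$. The balls $e^{\tau X}B(y,\delta)$ are disjoint and lie in $B(y,2R)$, and their number is $\gtrsim R/\delta$. The function $w$ has the same integral over each. $\square$

Choose a real radial $\psi\in C_c^\infty(B(0,1/10))$ with $\widehat\psi(\xi)=1+O(|\xi|^d)$. With $\psi_\delta=\delta^{-d}\psi(\cdot/\delta)$, put

$$\Psi_\delta=\psi_\delta*\psi_\delta,\qquad\Delta_\delta=\psi_\delta-\psi_{2\delta},\qquad\Sigma_\delta=\psi_\delta+\psi_{2\delta}.$$

These kernels are supported in $B(0,\delta/5)$, and $\Psi_\delta-\Psi_{2\delta}=\Delta_\delta*\Sigma_\delta$.

**Proposition 2.2.** *Let $1<r<s$, $0<R\le T$ and $\mathcal E\subset[T,2T]$. Let $f$ be supported in $\{y\in\mathcal C:|y|\ge R/8\}$. Suppose that $\phi=[f]_s$ lies in $L^r$ and that $\int_B\phi^r\le\alpha^rR^d$ for all balls $B$ of radius $R$. Then*

$$\|\mathcal M_{\mathcal E}(f-\Psi_R*f)\|_s\lesssim\Big(\frac RT\Big)^{\frac{d-1}{s'}}\alpha^{1-\frac rs}\|\phi\|_r^{\frac rs}\sum_{n\ge1}2^{-n\frac{d-1}{r'}}N(\mathcal E,2^{-n}R)^{\frac1s}.$$

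**Proof.** Let $\delta=2^{-n}R$. We first recall the standard estimate

$$\|\mathcal M_{\mathcal E}(\Delta_\delta*F)\|_s\lesssim N(\mathcal E,\delta)^{1/s}(\delta/T)^{(d-1)/s'}\|F\|_s. \tag{2.4}$$

For $t\approx T$, the operators $F\mapsto A_t(\Delta_\delta*F)$ and $F\mapsto\delta\partial_tA_t(\Delta_\delta*F)$ have norm $O(1)$ on $L^1$. They have norm $O((\delta/T)^{(d-1)/2})$ on $L^2$, because $|\widehat\sigma(\xi)|+|\nabla\widehat\sigma(\xi)|\lesssim|\xi|^{-(d-1)/2}$. To get (2.4), interpolate, apply the fundamental theorem of calculus on each interval of a minimal cover, and add the $s$-th powers.

By Hölder's inequality and Lemma 2.1 with $w=\phi^r$,

$$\big\||\Sigma_\delta|*\phi\big\|_\infty\lesssim\Big(\delta^{-d}\,\frac\delta R\,\alpha^rR^d\Big)^{1/r}=2^{n(d-1)/r}\alpha .$$

Also $\||\Sigma_\delta|*\phi\|_r\lesssim\|\phi\|_r$. Hence (2.2) yields

$$\|\Sigma_\delta*f\|_s\le\big\||\Sigma_\delta|*\phi\big\|_s\lesssim2^{n(d-1)(\frac1r-\frac1s)}\alpha^{1-\frac rs}\|\phi\|_r^{\frac rs}.$$

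Apply (2.4) to $F=\Sigma_\delta*f$ and sum over $n\ge1$, using $\frac1r-\frac1s-\frac1{s'}=-\frac1{r'}$. $\square$

Finally, let $\chi_k$ be the indicator function of $\{|y|\ge2^{k-3}\}$. Then $\mathcal M_Ef\le\mathcal Lf+\mathcal Sf$, where

$$\mathcal Lf=\sup_k\mathcal M_{E^k}((1-\chi_k)f),\qquad\mathcal Sf=\sup_k\mathcal M_{E^k}(\chi_kf).$$

## 3. Estimates for large radii

**Proposition 3.1.** $\|[\mathcal Lf]_s\|_{L^{pq}}\lesssim\|[f]_s\|_p$.

Let $f_m$ be the restriction of $f$ to $\{2^m\le|y|<2^{m+1}\}$, and put $b_m=\|[f_m]_s\|_p$. Then $\sum_mb_m^p=\|[f]_s\|_p^p$. In this section all pairs $(k,m)$ satisfy $m\le k-4$ and $E^k\neq\emptyset$. Put

$$h_{k,m}=2^{-(k-m)(d-1)}2^{-md/p}b_m,\qquad U_{k,m}=[\mathcal M_{E^k}f_m]_s .$$

Then $[\mathcal Lf]_s\le\sum_{k,m}U_{k,m}$. The function $U_{k,m}$ vanishes unless ${\rm dist}(|x|,E^k)\le2^{m+1}$. In particular, at most three values of $k$ contribute at any point.

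**Lemma 3.2.** *For $\mathcal E\subset E^k$ and $p>1$,*

$$\|\mathcal M_{\mathcal E}f_m\|_s\lesssim h_{k,m}\,(2^{k(d-1)+m})^{1/s}\sum_{n\ge0}2^{-n\beta/p}N(\mathcal E,2^{m-n})^{1/s}.$$

*For $p=1$ the same holds with the sum replaced by $(\#\mathcal E)^{1/s}$.*

**Proof.** Let $R=2^m$. The function $\Psi_R*f_m$ is $O(2^{-md/p}b_m)$ and is supported in $B(0,3R)$. So $\mathcal M_{\mathcal E}(\Psi_R*f_m)$ is $O(h_{k,m})$ and is supported in a set of measure $O(2^{k(d-1)+m}N(\mathcal E,2^m))$.

For the remainder, if $p>1$, use Proposition 2.2 with $r=p$, $T=2^k$ and $\alpha=2^{-md/p}b_m$, noting that $(d-1)/p'=\beta/p$. If $p=1$, use Proposition 5.1 below for each $t\in\mathcal E$. In that case $\Gamma\le h_{k,m}$ and $b_m=2^{k(d-1)+m}h_{k,m}$. $\square$

**Proof of Proposition 3.1 for $p<p_d$.** Choose $0<\varepsilon<1-\beta$, with $(\beta+\varepsilon)/s<\beta/p$ if $p>1$. Define

$$\Lambda_{k,m}=\sum_{l\le k}2^{-\varepsilon|l-m|}2^{-(k-l)\beta}N(E^k,2^l),\qquad v_{k,m}=2^{k(d-1)+m}2^{(k-m)\beta}\Lambda_{k,m}.$$

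By (1.1) and Minkowski's inequality,

$$\sup_m\|\{\Lambda_{k,m}\}_k\|_{\ell^{q/p}}\lesssim1. \tag{3.1}$$

The definitions give

$$h_{k,m}^pv_{k,m}=b_m^p\Lambda_{k,m},\qquad v_{k,m+1}\ge2^{1-\beta-\varepsilon}v_{k,m}. \tag{3.2}$$

They also give $N(E^k,2^{m-n})\le2^{n(\beta+\varepsilon)}2^{(k-m)\beta}\Lambda_{k,m}$ for $n\ge0$. For $p=1$ we have $\#E^k\lesssim N(E^k,2^m)$. So in both cases Lemma 3.2 shows that

$$|\{U_{k,m}\ne0\}|\lesssim v_{k,m},\qquad\|U_{k,m}\|_s\lesssim h_{k,m}v_{k,m}^{1/s}. \tag{3.3}$$

Fix $r\in(p,s)$. We claim that for each $k$ and each set $Z$ of indices,

$$\Big\|\sum_{m\in Z}U_{k,m}\Big\|_r^r\lesssim\sum_{m\in Z}h_{k,m}^rv_{k,m}. \tag{3.4}$$

Let $\|w\|_{r'}=1$, let $w^*$ be the decreasing rearrangement of $w$, and put

$$W(v)=\Big(\frac1v\int_0^v(w^*)^{s'}\Big)^{1/s'}.$$

By (3.3), $\int U_{k,m}|w|\lesssim h_{k,m}v_{k,m}W(v_{k,m})$. The function $W$ is nonincreasing, and $v_{k,m}$ grows at least geometrically in $m$. Therefore

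$$\sum_mv_{k,m}W(v_{k,m})^{r'}\lesssim\int_0^\infty W^{r'}\lesssim1$$

by Hardy's inequality, which applies since $r'>s'$. Hölder's inequality now proves (3.4).

Given $\alpha>0$, discard the supports of the $U_{k,m}$ with $h_{k,m}>\alpha$, and apply (3.4) to the others. With (3.2) this gives

$$\alpha^p|\{[\mathcal Lf]_s>3\alpha\}|\lesssim\sum_mb_m^p\sum_k\Lambda_{k,m}\min\Big\{\Big(\frac\alpha{h_{k,m}}\Big)^p,\Big(\frac{h_{k,m}}\alpha\Big)^{r-p}\Big\}.$$

Take $\alpha=2^i$. For fixed $m$ with $b_m\ne0$, the numbers $h_{k,m}$ form a geometric progression with ratio $2^{1-d}$. Hence the minimum, viewed as a matrix in $(i,k)$, has uniformly bounded row and column sums. By (3.1) the inner sum has $\ell^{q/p}$ norm $O(1)$ in $i$. Minkowski's inequality and (2.1) finish the proof. $\square$

**Proof of Proposition 3.1 for $p=p_d$.** Let $\mathcal I_{k,m}$ be the family of half-open dyadic intervals of length $2^m$ that meet $E^k$. For $I\in\mathcal I_{k,m}$ put

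$$h_I=h_{k,m},\qquad U_I=[\mathcal M_{E\cap I}f_m]_s,\qquad S_I=\{x:{\rm dist}(|x|,I)\le2^{m+1}\}.$$

Then $[\mathcal Lf]_s\le\sum_IU_I$, and $U_I$ is supported in $S_I$. Since $N(I,2^{m-n})\le2^n$, $\beta=1$ and $s>p$, Lemma 3.2 gives $\|U_I\|_s\lesssim h_I|S_I|^{1/s}$.

Let $\mathfrak Nw(x)$ be the supremum of $(|S|^{-1}\int_S|w|^{s'})^{1/s'}$ over all annuli $S\ni x$ centered at the origin. By the one-dimensional maximal theorem, $\mathfrak N$ is bounded on $L^u$ for $u>s'$. By interpolation it is bounded on $L^{p'q'}$. Moreover $\int U_I|w|\lesssim h_I\int_{S_I}\mathfrak Nw$. So by duality

$$\Big\|\sum_IU_I\Big\|_{L^{pq}}\lesssim\Big\|\sum_Ih_I\mathbf 1_{S_I}\Big\|_{L^{pq}}. \tag{3.5}$$

Consider the radial function

$$f^\circ=\sum_m2^{-md/p}b_m\mathbf 1_{B(0,2^{m+3})}.$$

Young's inequality for sequences gives $\|f^\circ\|_p^p\lesssim\sum_mb_m^p$.

Fix $x$ and $k$, and take finitely many intervals $I\in\bigcup_m\mathcal I_{k,m}$ with $x\in S_I$. There are $O(1)$ of each length. Choose $t\in E$ in a shortest one. For every length $2^m$ that occurs we have $||x|-t|\le3\cdot2^m$, and so

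$$A_t\mathbf 1_{B(0,2^{m+3})}(x)\gtrsim2^{-(k-m)(d-1)}.$$

It follows that $\sum_Ih_I\mathbf 1_{S_I}\lesssim\mathcal M_Ef^\circ$. Now (3.5) and assumption (i) give the result. $\square$

## 4. Estimates for small radii

**Proposition 4.1.** *If $p>1$ then $\|[\mathcal Sf]_s\|_p\lesssim\|[f]_s\|_p$. If $p=1$ then $\|[\mathcal Sf]_s\|_{L^{1\infty}}\lesssim\|[f]_s\|_1$.*

**Proof.** If $p=1$, let $r=1$. If $p>1$, choose $r\in(1,p)$ with $(d-1)/r'>\beta/s$; this is possible since $(d-1)/p'=\beta/p$. Put $\phi=[f]_s$. It suffices to prove

$$|\{[\mathcal Sf]_s>\alpha\}|\lesssim\alpha^{-r}\|\phi\|_r^r. \tag{4.1}$$

Indeed, we also have $\|[\mathcal Sf]_s\|_s\lesssim\|\phi\|_s$. For $p>1$ the usual proof of the Marcinkiewicz theorem then applies, with $f$ split along the invariant set $\{\phi>\alpha\}$.

Let $\Omega$ be the set where the uncentered Hardy–Littlewood maximal function of $\phi^r$, taken over balls, exceeds $\alpha^r$. It is open and invariant, and $|\Omega|\lesssim\alpha^{-r}\|\phi\|_r^r$. Let $f^i$ and $\phi^i$ be the restrictions of $f$ and $\phi$ to the invariant set

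$$\Omega_i=\{x:2^i\le{\rm dist}(x,\Omega^c)<2^{i+1}\}.$$

If a ball $B$ of radius $2^i$ meets $\Omega_i$, then $4B$ meets $\Omega^c$. Hence

$$\int_B(\phi^i)^r\lesssim\alpha^r2^{id}\quad\text{for all balls $B$ of radius }2^i. \tag{4.2}$$

Define

$$\tilde f=|f|\mathbf 1_{\Omega^c}+\sum_i|\Psi_{2^i}|*|f^i|,\qquad B_{k,\ell}=\chi_kf^{k-\ell}-\Psi_{2^{k-\ell}}*(\chi_kf^{k-\ell}).$$

If $x\notin\Omega$, $t\in E^k$ and $i>k$, the sphere of radius $t$ about $x$ misses $\Omega_i$. Therefore

$$\mathcal Sf\le\mathcal M_E\tilde f+\sum_{\ell\ge0}\Big(\sum_k(\mathcal M_{E^k}B_{k,\ell})^s\Big)^{1/s}\quad\text{on }\Omega^c. \tag{4.3}$$

The supports of the functions $|\Psi_{2^i}|*\phi^i$ lie in $\Omega$ and have bounded overlap. By (2.2) and (4.2), $[\tilde f]_s\lesssim\phi\mathbf 1_{\Omega^c}+\alpha\mathbf 1_\Omega$. Since $\phi\le\alpha$ a.e. on $\Omega^c$, we obtain

$$\|\mathcal M_E\tilde f\|_s^s\lesssim\|\tilde f\|_s^s\lesssim\alpha^{s-r}\|\phi\|_r^r.$$

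We claim that for some $\varepsilon>0$

$$\|\mathcal M_{E^k}B_{k,\ell}\|_s\lesssim2^{-\varepsilon\ell}\alpha^{1-r/s}\|\phi^{k-\ell}\|_r^{r/s}. \tag{4.4}$$

For $p>1$, apply Proposition 2.2 with $R=2^{k-\ell}$ and $T=2^k$, using (4.2) and (2.3). This gives the factor

$$2^{-\ell(\frac{d-1}{s'}-\frac\beta s)}\sum_{n\ge1}2^{-n(\frac{d-1}{r'}-\frac\beta s)},$$

in which both parentheses are positive. For $p=1$, apply Proposition 5.1 to each of the $O(1)$ radii in $E^k$. By (4.2), $\Gamma\lesssim(1+\ell)2^{-\ell}\alpha$. This proves (4.4).

Thus the $L^s$ norm of the right side of (4.3) is $O(\alpha^{1-r/s}\|\phi\|_r^{r/s})$. As $\Omega^c$ is invariant, $[\mathcal Sf]_s$ and $\mathcal Sf$ have the same norm in $L^s(\Omega^c)$. Chebyshev's inequality gives (4.1). $\square$

Propositions 3.1 and 4.1 prove Theorem 1.1.

**Proof of Corollary 1.2.** We may take $s$ as in §2. Since $G$ is infinite, $V$ is a proper subspace. The interiors of the cones $\{y:{\rm dist}(y,V)\ge|y|/n\}$ cover its complement. Convergence is a local matter, so we may suppose that $f$ is supported in one of these cones. Inequality (ii) with $q=\infty$ is then available.

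The function $f\mathbf 1_{\{[f]_s\le\lambda\}}$ lies in $L^s$, where $\mathcal M_E$ is bounded, so its means converge to it a.e. The remainder satisfies $\|[f\mathbf 1_{\{[f]_s>\lambda\}}]_s\|_p\to0$ as $\lambda\to\infty$. Hence (ii) gives $A_{t_j}f\to f$ a.e.

If $G$ is finite, let $f_0\ge0$ be the function of [6, Theorem 1.2], whose means $A_{2^{-k}}f_0$ are unbounded a.e. on a cube. The invariant function $\sum_{g\in G}f_0\circ g$ has the same property. $\square$

## 5. An estimate for $p=1$

For $r=1$ the series in Proposition 2.2 diverges. We use instead that the orbits cross a sphere transversally at most of its points.

**Proposition 5.1.** *Let $s>1$, $s'>2d+2$ and $0<R\le t$. Let $f$ be supported in $\{y\in\mathcal C:|y|\ge R/8\}$, with $\phi=[f]_s\in L^1$. Then*

$$\|A_t(f-\Psi_R*f)\|_s\lesssim\Gamma^{1/s'}\|\phi\|_1^{1/s},\qquad \Gamma=t^{1-d}\sup_y\int_{|y-y'|\le2t}\frac{R\,\phi(y')}{(R+|y-y'|)^2}\,dy'.$$

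**Proof.** By scaling, let $t=1$. Put $Pu=u-\Psi_R*u$ and $Th=P(\sigma*(h\phi))$. For $h=f/\phi$, invariance gives $\int|h|^s\phi=\int\phi$. It is therefore enough to show that

$$\|T\|_{L^s(\phi\,dy)\to L^s}\lesssim\Gamma^{1/s'}. \tag{5.1}$$

For $\eta=2^{-\nu}$, $\nu\ge1$, choose a smooth partition of unity on $S^{d-1}$ by $O(\eta^{1-d})$ functions $\zeta_\omega\ge0$. Each is supported within distance $\eta$ of a point $\omega\in S^{d-1}$ and satisfies $|\nabla\zeta_\omega|\lesssim\eta^{-1}$. Put $\sigma_\omega=\zeta_\omega\sigma$, and let

$$Y_\omega=\{y:|y|\ge R/8,\ |\omega\cdot Xy|\ge10\eta|y|\text{ for some }X\in\mathfrak g\text{ with }\|X\|\le1\}.$$

Define

$$T_\eta h=\sum_\omega P(\sigma_\omega*(\mathbf 1_{Y_\omega}h\phi)).$$

Let $y\in\mathcal C$ and $|y|\ge R/8$. By Lemma 2.1, the $\zeta_\omega$ with $y\notin Y_\omega$ are supported in a band of measure $O(\eta)$. Hence

$$\|T-T_\eta\|_{L^1(\phi\,dy)\to L^1}\lesssim\eta. \tag{5.2}$$

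We prove below that

$$\|T_\eta\|_{L^2(\phi\,dy)\to L^2}\lesssim\eta^{-d}\Gamma^{1/2}. \tag{5.3}$$

Set $T_1=0$, so that both bounds also hold for $\eta=1$. By the Riesz–Thorin theorem, $T_{\eta/2}-T_\eta$ maps $L^s(\phi\,dy)$ to $L^s$ with norm $O(\eta^{1-(2d+2)/s'}\Gamma^{1/s'})$. Summing over dyadic $\eta\le1$ proves (5.1).

*Proof of (5.3).* Fix $\omega$. The convolution of $\sigma_\omega$ with its reflection is supported in $|z|\le2\eta\le1$. By the coarea formula its density is

$$K(z)=c_d\frac{a^{d-3}}{|z|}\int_{S^{d-1}\cap z^\perp}\zeta_\omega(a\theta+\tfrac z2)\,\zeta_\omega(a\theta-\tfrac z2)\,d\theta,\qquad a=(1-|z|^2/4)^{1/2}.$$

Thus $0\le K(z)\lesssim|z|^{-1}$ and $|\nabla K(z)|\lesssim\eta^{-1}|z|^{-2}$. A difference $\theta-\theta'$ of unit vectors is orthogonal to $(\theta+\theta')/2$. So $K$ is supported in the cone

$$\mathcal Z=\{z:|z\cdot\omega|\le\eta|z|\}.$$

We have

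$$\|P(\sigma_\omega*u)\|_2^2=\iint\widetilde K(y-y')u(y)\overline{u(y')}\,dy\,dy',\qquad\widetilde K=K-K*(2\Psi_R-\Psi_R*\Psi_R).$$

The last factor has integral $1$ and is supported in $B(0,2R/5)$. Put $\rho=\eta R/32$, and let $K_0(z)=|z|^{-1}$ for $z\in\mathcal Z$, $|z|\le\rho$, and $K_0(z)=0$ otherwise. Using the gradient bound for $|z|\ge R$ and the size bound for $|z|<R$, we get

$$|\widetilde K(z)|\lesssim K_0(z)+\eta^{-1}\frac R{(R+|z|)^2}\mathbf 1_{\{|z|\le2\}}.$$

It remains to prove that

$$\int K_0(y'-y)\phi(y')\,dy'\lesssim\eta^{-1}\Gamma\qquad\text{for }y\in Y_\omega. \tag{5.4}$$

Indeed, by Schur's test each summand of $T_\eta$ then has norm $O(\eta^{-1/2}\Gamma^{1/2})$, and (5.3) follows.

Let $X$ be associated with $y$ as in the definition of $Y_\omega$. Since $\phi$ is invariant, the integral in (5.4) equals

$$\frac{|y|}{2\rho}\int\phi(y')\int_{|\tau|\le\rho/|y|}K_0(z(\tau))\,d\tau\,dy',\qquad z(\tau)=e^{\tau X}y'-y. \tag{5.5}$$

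Suppose that the inner integral is not zero. Since $\rho\le\eta|y|/4$, we then have $|z'(\tau)|\le|y'|\le\frac98|y|$, and $|z(\tau)|\le4\rho\le\eta|y|$ on the whole interval of integration. In particular $y'\in B(y,R)$. Also $z'=Xy+Xz$, so $\omega\cdot z'$ has constant sign and $|\omega\cdot z'|\ge9\eta|y|$.

Among the $\tau$ in the interval with $z(\tau)\in\mathcal Z$, let $\tau_0$ minimize $|z(\tau)|$, and put $D=|z(\tau_0)|$. Every such $\tau$ satisfies

$$9\eta|y||\tau-\tau_0|\le\eta(|z(\tau)|+D)\le\eta(2D+2|y||\tau-\tau_0|).$$

Hence $|\tau-\tau_0|\le2D/(7|y|)$, while $K_0(z(\tau))\le1/D$. The inner integral is therefore at most $1/|y|$. Consequently (5.5) is at most $(2\rho)^{-1}\int_{B(y,R)}\phi\lesssim\eta^{-1}\Gamma$. $\square$

## 6. Estimates for general functions

Let $\mathcal A^j_t$ be the smooth dyadic piece of $A_t$ at frequencies $|\xi|\approx2^j/t$, defined in [8, (2.1)]. Fix an integer $\nu\ge1$ and a finite family of $L^2$ functions $F_Q$, each supported in a dyadic cube $Q$. Put

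$$a_Q=|Q|^{-1/2}\|F_Q\|_2,\qquad\|F\|^p=\sum_Q|Q|a_Q^p,\qquad\vartheta=2^{-\nu(d-1)/2}.$$

Let $\mathcal Q_{k,j}$ be the family of dyadic cubes of side $2^{k-j+\nu}$. All sums in $j$ below run over $j\ge\max(\nu,10)$. Define

$$\mathfrak M_\nu F=\sup_k\sup_{t\in E^k}\Big|\sum_j\mathcal A_t^j\sum_{Q\in\mathcal Q_{k,j}}F_Q\Big|.$$

We quote two results of Seeger, Tao and Wright.

**Lemma 6.1** ([8, Proposition 3.3 and Lemma 2.2(iii)]). *(i) Let $1<p<2$ and assume (2.3). If for some $\varepsilon>0$ we have $\|\mathfrak M_\nu F\|_{L^{p\infty}}\lesssim2^{-\varepsilon\nu}\|F\|$ for all $\nu$ and $F$, then $\mathcal M_E$ is of weak type $(p,p)$.*

*(ii) For $1\le r\le2$, $\mathcal E\subset[2^k,2^{k+1}]$ and $\mathcal Q\subset\mathcal Q_{k,j}$,*

$$\Big\|\sup_{t\in\mathcal E}\Big|\mathcal A^j_t\sum_{Q\in\mathcal Q}F_Q\Big|\Big\|_r^r\lesssim\vartheta^{2-r}\,2^{-j(d-1)(r-1)}N(\mathcal E,2^{k-j})\sum_{Q\in\mathcal Q}|Q|a_Q^r. \tag{6.1}$$

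**Proof of Theorems 1.3 and 1.4.** The necessity of (1.2) is proved in [11]. Under either set of hypotheses (2.3) holds, so it suffices to show

$$\alpha^p|\{\mathfrak M_\nu F>3\alpha\}|\lesssim\vartheta^{2-p}\|F\|^p. \tag{6.2}$$

For Theorem 1.3, let $\lambda_j$ be the $j$-th term of (1.3) and put $u_j=2^{j(d-1)}\sum_i2^{-|i-j|/2}\lambda_i$. For Theorem 1.4, put $u_j=2^{j(d-1)}/j$. In both cases

$$u_{j+1}\ge\sqrt2\,u_j,\qquad N(E^k,2^{k-j})\lesssim u_j^{p-1}.$$

Let $H_{k,j}$ be the sum of the $F_Q$ over those $Q\in\mathcal Q_{k,j}$ with $a_Q>\vartheta\alpha u_j$. Let $L_{k,j}$ be the sum over the other cubes in $\mathcal Q_{k,j}$. Note that $Q$ and $j$ determine $k$. By (6.1) with $r=1$,

$$\sum_{k,j}\Big\|\sup_{t\in E^k}|\mathcal A^j_tH_{k,j}|\Big\|_1\lesssim\vartheta\sum_Q|Q|a_Q\sum_{j:\,\vartheta\alpha u_j<a_Q}u_j^{p-1}\lesssim\vartheta^{2-p}\alpha^{1-p}\|F\|^p.$$

By Chebyshev's inequality, the $H_{k,j}$ satisfy the bound required in (6.2). Since $p<2$, summing another geometric series gives

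$$\sum_{k,j}u_j^{p-2}\|L_{k,j}\|_2^2\lesssim\vartheta^{2-p}\alpha^{2-p}\|F\|^p. \tag{6.3}$$

In Theorem 1.3 the weights $w_j=2^{j(d-1)}/u_j$ satisfy $\sum_jw_j^{-1}<\infty$. By the Cauchy–Schwarz inequality and (6.1) with $r=2$,

$$\Big\|\sup_k\sup_{t\in E^k}\sum_j|\mathcal A^j_tL_{k,j}|\Big\|_2^2\lesssim\sum_{k,j}w_j2^{-j(d-1)}u_j^{p-1}\|L_{k,j}\|_2^2 .$$

The right side is the sum in (6.3). This proves (6.2), and hence Theorem 1.3.

In Theorem 1.4 we have $p=p_d$. Put $\gamma=1/(d-1)$. For $t\in J\in\mathcal J^k_\mu$, split $\sum_j|\mathcal A^j_tL_{k,j}|$ according to whether ${\rm diam}\,J\le2^{k-j}$ or not.

In the first part, $t$ lies within $2^{k-j}$ of $D^k$. Use Hölder's inequality with the weights $\omega_j$, followed by (6.1) with $r=p$. The supremum of this part over $k$, $J$ and $t$ then has $L^p$ norm whose $p$-th power is at most a constant times

$$\vartheta^{2-p}\sum_{k,j}\omega_j^p2^{-j}N(D^k,2^{k-j})\sum_{Q\in\mathcal Q_{k,j}}|Q|a_Q^p\lesssim\vartheta^{2-p}\|F\|^p.$$

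Here we used (b) and the fact that $Q$ determines $k-j$.

For the second part, let $\mathcal E^k_{\mu,j}$ be the union of the sets $J\in\mathcal J^k_\mu$ of diameter greater than $2^{k-j}$. Put

$$w_{\mu,j}=j\,(\mu/j+j/\mu)^{\gamma/2},\qquad n_\mu=\sum_{J\in\mathcal J^k_\mu}\#J .$$

Then $\sup_\mu\sum_jw_{\mu,j}^{-1}<\infty$. By (a), $N(\mathcal E^k_{\mu,j},2^{k-j})\lesssim\min(1,2^{j-\mu})n_\mu$. By (c) and (1.2), $\sum_{\mu\ge n}2^{-\mu}n_\mu\lesssim n^{-\gamma}$. Treating $\mu<j$ and the ranges $2^ij\le\mu<2^{i+1}j$ separately, we find

$$\sum_\mu w_{\mu,j}N(\mathcal E^k_{\mu,j},2^{k-j})\lesssim j\sum_{\mu<j}\Big(\frac j\mu\Big)^{\gamma/2}2^\mu\mu^{-\gamma}+j2^j\sum_{i\ge0}2^{i\gamma/2}(2^ij)^{-\gamma}\lesssim j\,u_j^{p-1}.$$

Apply the Cauchy–Schwarz inequality with the weights $w_{\mu,j}$, followed by (6.1) with $r=2$. The supremum of the second part then has $L^2$ norm whose square is at most a constant times

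$$\sum_{k,j,\mu}w_{\mu,j}2^{-j(d-1)}N(\mathcal E^k_{\mu,j},2^{k-j})\|L_{k,j}\|_2^2\lesssim\sum_{k,j}u_j^{p-2}\|L_{k,j}\|_2^2 .$$

Now (6.3) and Chebyshev's inequality complete the proof of (6.2). $\square$
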